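\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Hs}{\mathcal{H}^{s}}

\begin{document}
\title{Self-similar sets of dimension greater than one with maximal Hausdorff measure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A self-similar set $E$ of similarity dimension $s$ and diameter $|E|$ satisfies $\Hs(E)\le |E|^s$. It has been an open question whether the inequality is always strict when $s>1$. We show that it is not: for every $s\in(1,2)$ there is a strongly separated self-similar set in $\R^3$ with $\Hs(E)=|E|^s$. Its similitudes have commuting orthogonal parts. We also prove that equality is impossible for strongly separated planar sets with $s>1$, and, in any Euclidean space, for systems with commuting orthogonal parts and $s\ge2$.
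\end{abstract}

\section{Introduction and definitions}

This paper concerns the largest value that the Hausdorff measure of a self-similar set can take. Let $\Psi$ be a finite system of contracting similitudes of $\R^d$, with ratios $r_f$, and let $E=\bigcup_{f\in\Psi}f(E)$ be its attractor, which we assume is not a point. The \emph{similarity dimension} $s$ is defined by $\sum_f r_f^s=1$. The system satisfies the \emph{open set condition} (OSC) if some non-empty bounded open set is mapped by the elements of $\Psi$ onto pairwise disjoint subsets of itself. It satisfies the \emph{strong separation condition} (SSC) if the sets $f(E)$ are pairwise disjoint. Covering $E$ by its small copies gives
\begin{equation}\label{basic}
\Hs(E)\le |E|^s .
\end{equation}

For $s\le1$ equality is common. It holds for the middle third Cantor set and for many other examples, see \cite{AS,Kr}. For $s>1$ much less is known about exact values of $\Hs(E)$, see \cite{ZF}. Wen asked whether $\Hs(E)/|E|^s$ can then be arbitrarily close to $1$. Ma and Wu \cite{MW} showed that, for every $s\in(0,d)$, this quotient takes all values in $(0,1)$. They record as an open question whether (\ref{basic}) is strict for every self-similar set with $s>1$. Our first theorem answers this question in the negative.

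\begin{theorem}\label{main}
For every $s\in(1,2)$ there is a self-similar set $E\subset\R^3$ of dimension $s$ which satisfies the SSC and
$$\Hs(E)=|E|^s .$$
The orthogonal parts of its similitudes are rotations about a common axis.
\end{theorem}

Thus the Hausdorff measure of these sets is known exactly, and their natural coverings are optimal. The second theorem shows that, for sets of this kind, neither the ambient dimension nor the range of $s$ can be improved.

\begin{theorem}\label{sharp}
Let $E\subset\R^d$ be a self-similar set of similarity dimension $s$. Then $\Hs(E)<|E|^s$ in each of the following cases:
\begin{itemize}
\item[(a)] $s\ge2$ and the orthogonal parts of the similitudes commute;
\item[(b)] $s>1$, $d=2$ and the SSC holds.
\end{itemize}
\end{theorem}

Both proofs use the description of $\Hs(E)$ as an extremal density. Under the OSC,
\begin{equation}\label{dens}
\Hs(E)=\inf\Big\{\frac{|U|^s}{\mu(U)}:\ U \text{ compact},\ \mu(U)>0\Big\},
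\end{equation}
where $\mu$ is the natural probability measure on $E$. Under the SSC it suffices to consider sets $U\subset E$ that meet at least two of the sets $f(E)$, since replacing $U\subset f(E)$ by $f^{-1}(U)$ does not change the quotient. See \cite{AS,Mo,LM} for these facts.

Formula (\ref{dens}) explains the role of the value $s=1$. For equality in (\ref{basic}), reducing the diameter of $E$ by $\varepsilon$ must cost a mass of order at least $\varepsilon$, whereas cutting off a corner costs only $\varepsilon^s$. We construct a set that has, for every small $\varepsilon$, a flat face of size about $\sqrt\varepsilon$ at depth about $\varepsilon$ below an end of a diameter. The cost is then close to $\varepsilon^{s/2}$. To obtain such faces from finitely many similitudes, we let the normal directions of the convex hull evolve under an interval translation map. This map is studied in Section~\ref{itm}. The system is defined in Section~\ref{system}, and Theorem~\ref{main} is proved in Section~\ref{measure}. Section~\ref{limits}, which is independent of the preceding three, contains the proof of Theorem~\ref{sharp}.

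We use the following notation. We write $|U|$ for the diameter of $U$, and $\Hs$ is defined by the sums $\sum|U_i|^s$, with no normalizing factor. A \emph{cylinder of generation} $k$ is a set $F(E)$, where $F$ is a composition of $k$ maps of $\Psi$. Under the OSC its measure $\mu$ is the $s$-th power of the ratio of $F$. Cylinders of generation one are called \emph{pieces}. The scalar product in $\R^d$, and in $\mathbb C=\R^2$, is $\langle\cdot,\cdot\rangle$. The letters $c,C$ without subscripts denote positive constants that may change from line to line.

\section{An interval translation map}\label{itm}

Let $Q$ be a large integer and let $\alpha\in(0,1/Q)$ satisfy $1-Q\alpha=\alpha^2-\alpha^3$. Define $T:(0,1]\to(0,1]$ by
$$
Ty=\begin{cases} y+1-\alpha^2, & y\in I_1=(0,\alpha^2],\\
y-\alpha^2, & y\in I_2=(\alpha^2,\alpha],\\
y-\alpha, & y\in I_3=(\alpha,1].\end{cases}
$$
Up to a reflection, this is the map of Boshernitzan and Kornfeld \cite{BK} when $Q=3$, and of Bruin and Troubetzkoy \cite{BT} in general. The self-inducing property that we now recall is due to them.

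\subsection{Return times}

For $y\in I_1$,
\begin{equation}\label{descent}
T^{1+Q-i}y=y-\alpha^3+i\alpha\qquad(1\le i\le Q).
\end{equation}
The last of these points is in $(0,\alpha]$ if $y\le\alpha^3$. Otherwise one more step leads to $y-\alpha^3$. Hence the first return map to $(0,\alpha]$ is $\alpha y\mapsto\alpha Ty$. By induction, the first return map to $(0,\alpha^n]$ is $\alpha^ny\mapsto\alpha^nTy$. The return times $A_n,B_n,H_n$ on $\alpha^nI_1,\alpha^nI_2,\alpha^nI_3$ equal $1$ for $n=0$ and satisfy
$$
A_{n+1}=A_n+(Q-1)H_n,\qquad B_{n+1}=A_n+QH_n,\qquad H_{n+1}=B_n .
$$
These sequences are non-decreasing, and $A_n,B_n\ge H_n$. By the Perron--Frobenius theorem $H_n\sim c\Lambda^n$, where $\Lambda>1$ and $(\Lambda-1)(\Lambda^2-Q)=Q-1$. Therefore
\begin{equation}\label{Lambda}
Q<\Lambda^2<Q+\sqrt Q+1 .
\end{equation}

Let $\Phi'=\{\alpha^2,\alpha\}$, and let $\kappa'(y)\le\infty$ be the least $n\geq0$ with $T^ny\in\Phi'$. The same induction shows that, for $y\in(0,1)\setminus\Phi'$, the orbit of $\alpha^ny$ avoids $\Phi'$ before its return to $(0,\alpha^n]$. By (\ref{descent}), for $n\ge2$ the point $\alpha^{n+1}$ reaches $\alpha^{n-1}$ in $A_{n-1}=H_n-H_{n-2}$ steps, avoiding $\Phi'$ on the way. Consequently
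\begin{equation}\label{hit}
\kappa'(\alpha^{n+1})=H_n-1,\qquad \kappa'\ge H_n-1\ \text{ on }(0,\alpha^n).
\end{equation}
The first point of $\Phi'$ on the orbit of $\alpha^{n+1}$ is $\alpha$ for even $n$ and $\alpha^2$ for odd $n$.

Put $t_m=\sum_{n<m}H_{2n}$, so that $t_{m+1}/t_m\to\Lambda^2$. For $1\le i\le Q-1$ let $\psi_i(y)=i\alpha+\alpha^2y$, with fixed point $\rho_i=i\alpha/(1-\alpha^2)$.

\begin{lemma}\label{entry}
\begin{itemize}
\item[(i)] For $y\in(0,1]$, the orbit of $\psi_i^m(y)$ first enters $(0,\alpha^{2m}]$ at time $it_m$, at the point $\alpha^{2m}y$. It avoids $\Phi'$ before that time.
\item[(ii)] If $i\le Q-2$ and $y\in(0,1-\alpha]$, the orbit of $\alpha^{2m}(y+\alpha)$ contains $\psi_i^m(y)$.
\end{itemize}
\end{lemma}

\begin{proof}
The point $\psi_i(y)$ reaches $\alpha^2y$ in $i$ steps, through points of $(\alpha,1)$. So $\alpha^{2n}\psi_i(y)$ reaches $\alpha^{2n+2}y$ in $iH_{2n}$ steps, and (i) follows by induction. Part (ii) is clear for $m=0$. By (\ref{descent}), the orbit of $\alpha^{2m}(y+\alpha)$ contains $\alpha^{2m-2}(\psi_i(y)+\alpha)$. Since $\psi_i(y)\le1-\alpha$, induction applies again.
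\end{proof}

By (i), the orbit of $\rho_i$ avoids $\Phi'$ and the other points $\rho_{i'}$. It is infinite, so it has no repetitions.

\subsection{A distinguished orbit}

Let $q=\lceil\sqrt Q\,\rceil+4$ and $p=8\sqrt Q$, and set
$$
\psi=\psi_1,\qquad\rho=\rho_1,\qquad \varphi=\rho_q,\qquad u_0=\rho_{Q-1}=1-\alpha,\qquad u_k=T^ku_0 .
$$
Let $\Phi=\Phi'\cup\{\varphi\}$, and let $\kappa\le\kappa'$ be the hitting time of $\Phi$. Since $T$ uses three translations, each of the equations $\kappa(y)=n$ and $\kappa'(y)=n$ has at most $3(n+1)^2$ solutions. Define
$$\iota u=\rho-\theta(u-\rho),\qquad\theta=\rho/(u_0-\rho).$$
For $\lambda\in(0,1/10]$ and $u\in(0,1)$ put
$$
M_\lambda(u)=\sum_y\lambda^{\kappa(y)}|u-y|,\qquad M'_\lambda(u)=\sum_y\lambda^{p\kappa'(y)}|u-y|,
$$
where $y$ runs over the points between $\rho$ and $u$, and $\lambda^\infty=0$. The next proposition collects the properties of $T$ on which the construction rests.

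\begin{proposition}\label{dyn}
Let $\eta\in(0,1/4)$. If $Q$ is large enough, the following hold for every $\lambda\in(0,1/10]$, with constants depending on $Q$ and $\lambda$.
\begin{itemize}
\item[(i)] $\operatorname{dist}(u_k,\Phi)\ge c(k+1)^{-2}$, and the $u_k$ accumulate at each point of $\Phi$ from both sides.
\item[(ii)] $M_\lambda$ is bounded away from zero outside each neighbourhood of $\rho$, and $M_\lambda(u_k)\ge c\lambda^k$ for all $k\ge0$.
\item[(iii)] $M'_\lambda(\iota u_k)\le CM_\lambda(u_k)$ whenever $u_k$ is close enough to $\rho$.
\item[(iv)] Let $k_m=(Q-2)t_m$. For large $m$ and $k=k_m$,
$$k_{m+1}\le2Qk,\qquad M_\lambda(u_k)\le\lambda^{(1-\eta)k},\qquad p\kappa'(\iota u_k)\le\eta k,$$
and the first point of $\Phi'$ on the orbit of $\iota u_k$ is $\alpha$.
\end{itemize}
\end{proposition}

\begin{proof}
We first locate some points near $\rho$. Throughout, $m$ is large.

The intervals $(L_m,R_m)=\psi^m((0,1))$ decrease to $\rho$, and $L_m=\psi^{m-1}(\alpha)$. Lemma~\ref{entry}(i), (\ref{Lambda}) and (\ref{hit}) give
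\begin{equation}\label{ends}
\begin{gathered}
\kappa'(L_m)=t_m-1,\qquad \kappa'(R_m)=t_m+H_{2m-1}-1\le3\sqrt Q\,t_m,\\
\kappa'\ge t_{m+1}-1\ \text{ on }(L_m,R_m).
\end{gathered}
\end{equation}
The first point of $\Phi'$ on the orbit of $L_m$ is $\alpha$.

Let $V_m=\psi^m((\alpha,1))$, $v_m=\psi^m(\varphi+\alpha)\in V_m$ and $a_m=t_{m+1}-qt_m$. We claim that
\begin{equation}\label{cut}
\kappa\ge a_m\ \text{ on }V_m,\qquad T^{a_m}v_m=\varphi .
\end{equation}
A point of $V_m$ makes its first two visits to $(0,\alpha^{2m}]$ at times $t_m$ and $t_{m+1}$, and it avoids $\Phi'$ before time $t_{m+1}$. As $\varphi$ needs $qt_m$ steps to enter that interval, the only time before $t_{m+1}$ at which the orbit can be at $\varphi$ is $a_m$. By Lemma~\ref{entry}(ii), $T^nv_m=\varphi$ for some $n$. Then $T^{n+qt_m}v_m=\alpha^{2m}\varphi=T^{t_{m+1}}v_m$. The orbit is infinite, so $n=a_m$, which proves (\ref{cut}). By (\ref{Lambda}), for large $Q$,
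\begin{equation}\label{ratio}
1-\eta<\lim_m\frac{a_m}{k_m}=\frac{\Lambda^2-q}{Q-2}<1 .
\end{equation}

The successive visits of $(u_k)$ to $(0,\alpha^{2m}]$ are the points $\alpha^{2m}u_i$, $i\ge0$. The first one occurs at time $(Q-1)t_m$. Hence, by Lemma~\ref{entry}(i), for $y\in(0,1]$,
\begin{equation}\label{visit}
u_k=\psi^m(y)\ \Longrightarrow\ y=u_i\ \text{ and }\ k\ge k_m+iH_{2m}\ \text{ for some }i,
\end{equation}
with $k=k_m$ if $y=u_0$. Let $w_m=\psi^m(u_0)$. Since $w_1+\alpha=u_{Q-3}$, Lemma~\ref{entry}(ii) shows that $w_m=\psi^{m-1}(w_1)$ lies on the orbit. Therefore
\begin{equation}\label{event}
u_{k_m}=w_m,\qquad \iota w_m=\rho-\alpha^{2m}\rho=L_m .
\end{equation}

\emph{Proof of (i).} For $y\in\Phi$, the number $(1-\alpha^2)(u_k-y)$ is a non-zero algebraic integer of degree at most three whose conjugates are $O(k+1)$. This gives the lower bound.

The orbit visits $(\alpha,1)$. It also visits $(\alpha^2,\alpha)$, by (\ref{descent}) with $y=\alpha^4u_0$. By scaling, it visits every interval $(\alpha^{n+1},\alpha^n)$. By (\ref{hit}), $T^{H_n-1}$ is a translation on $(0,\alpha^n)$ that takes $\alpha^{n+1}$ to $\alpha$ or to $\alpha^2$, according to the parity of $n$. So the orbit accumulates at these two points from both sides. Likewise $T^{a_m}$ is a translation on $V_m$ that takes $v_m$ to $\varphi$, and $w_{m+1}<v_m<w_m$ all lie in $V_m$.

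\emph{Proof of (ii).} Outside $(L_m,R_m)$, the term $y=L_{m+1}$ or $y=R_{m+1}$ bounds $M_\lambda$ from below. So we may assume that the largest $m$ with $u_k\in(L_m,R_m)$ is large. Write $u_k=\psi^m(u_i)$ as in (\ref{visit}).

If $u_i>\varphi+\alpha$, the point $y=v_m$ lies between $\rho$ and $u_k$. We have $\kappa(y)=a_m$ and $k\ge k_m$. If $u_i\le\varphi+\alpha$, then $i\ge Q/2$, because $u_i=1-(i+1)\alpha$ for $i<Q$. In that case $k\ge QH_{2m}/2\ge Qt_{m+1}/4$. One of $L_{m+1},R_{m+1}$ lies between $\rho$ and $u_k$, and by (\ref{ends}) this point $y$ has $\kappa(y)\le k/2$.

By (\ref{ratio}), in both cases $\kappa(y)\le\gamma k$ for a fixed $\gamma<1$. Moreover
$$|u_k-y|\ge\min_{l\le \kappa(y)}\operatorname{dist}(u_{k+l},\Phi)\ge ck^{-2},$$
since otherwise $u_k$ and $y$ would be translated together until $y$ reaches $\Phi$. Thus $M_\lambda(u_k)\ge ck^{-2}\lambda^{\gamma k}\ge c\lambda^k$.

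\emph{Proof of (iii).} The orbit enters $I_3$ only from $I_1$. By (\ref{descent}), its points in $I_3$ lie in the intervals $(i\alpha-\alpha^3,i\alpha+\alpha^2-\alpha^3]$. So it avoids $(w_1,2\alpha-\alpha^3]$ and, by (\ref{visit}), the image of this interval under $\psi^m$. Hence
$$
w_{m+1}<u_k\le w_m\ \Longrightarrow\ u_k-R_{m+1}\ge\alpha^{2m+2},\quad \iota u_k\in[L_m,\rho).
$$
On the other side of $\rho$, since $2\theta\rho<1-\rho$,
$$
2\alpha^{2m+2}\rho<\rho-u_k\le2\alpha^{2m}\rho\ \Longrightarrow\ L_{m+1}-u_k\ge\alpha^{2m+3},\quad\iota u_k\in(\rho,R_m).
$$
In both cases (\ref{ends}) gives
$$
M_\lambda(u_k)\ge\alpha^{2m+3}\lambda^{3\sqrt Qt_{m+1}},\qquad
M'_\lambda(\iota u_k)\le\sum_{n\ge t_{m+1}-1}3(n+1)^2\lambda^{pn}\le C\lambda^{4\sqrt Qt_{m+1}} .
$$
As $t_m$ grows exponentially, (iii) follows.

\emph{Proof of (iv).} Since $(\rho,w_m)\subset V_m$, we have $M_\lambda(w_m)\le\sum_{n\ge a_m}3(n+1)^2\lambda^n$. By (\ref{ratio}) this is at most $\lambda^{(1-\eta)k_m}$. The other assertions follow from (\ref{Lambda}), (\ref{ends}) and (\ref{event}), once $p\le\eta(Q-2)$.
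\end{proof}

\section{Description of the system}\label{system}

Fix $s\in(1,2)$. Choose $\tau\in(2s-2,s)$, and then $\eta\in(0,1/4)$ so small that
\begin{equation}\label{beta}
\beta:=s-\tau+\tau\,\frac{1+\eta}{2-3\eta}<1 .
\end{equation}
Fix $Q$ as in Proposition~\ref{dyn}. Let $\zeta=(2-2\eta)/(2-3\eta)$ and fix an integer $J$ with $\zeta^J\ge2Q$.

We write points of $\R^3=\mathbb C\times\R$ as $x=(z,y)$. Let $\B$ be the closed unit ball and let $\Sigma=\{x\in\B:|\operatorname{Im}z|\le1/5\}$.

\subsection{The convex arcs}

We use $2J$ arcs, indexed by $e\in\{1,\dots,J,1',\dots,J'\}$. Choose distinct unit complex numbers $b_e$ with $|b_e-i|<1/10$, and distinct unit complex numbers $\xi_1,\dots,\xi_J$ with $0<\operatorname{Im}\xi_j<1/10$. Given small positive $\ell,\omega$ and $\lambda\le1/10$, put
$$
\begin{array}{llll}
\Phi_j=\Phi,&\kappa_j=\kappa,&\lambda_j=\lambda^{\zeta^{j-1}},&\omega_j=\omega,\\[2pt]
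\Phi_{j'}=\Phi',&\kappa_{j'}=\kappa',&\lambda_{j'}=\lambda_j^{\,p},&\omega_{j'}=-\omega/\theta .
\end{array}
$$
Let $\sigma_e$ be the measure on $(0,1)$ with an atom of mass $\lambda_e^{\kappa_e(v)}$ at each $v$ with $\kappa_e(v)<\infty$. Its total mass is at most $5$. For $u\in(0,1)$ define
$$
\nu_e(u)=b_e\exp\big(i\omega_e(u-\rho)\big),\qquad
z_e(u)=\frac{b_e}{2}+\ell\,\operatorname{sign}(\omega_e)\int_\rho^u i\nu_e\,d\sigma_e .
$$
The integrals are oriented, and are taken over intervals closed on the left and open on the right. The points $z_e(u)$ lie on a convex arc, which has a side of length $\ell\sigma_e(\{v\})$ with outer normal $\nu_e(v)$ for each atom $v$.

Put $x_e(u)=(z_e(u),0)$, and define the \emph{depth} of $x=(z,y)$ by
$$D_{e,u}(x)=\langle z_e(u)-z,\nu_e(u)\rangle .$$
Assuming $|\omega_e|\le1/2$, we have
\begin{equation}\label{depth}
D_{e,u}(x_e(v))=\ell\,\Big|\int_v^u\sin\big(|\omega_e|\,|u-v'|\big)\,d\sigma_e(v')\Big| .
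\end{equation}
Write $m_e(u)=D_{e,u}(x_e(\rho))$. By (\ref{depth}), $m_j$ is comparable to $M_{\lambda_j}$ and $m_{j'}$ is comparable to $M'_{\lambda_j}$. Also $m_j\le M_{\lambda_j}$.

As $\ell,\omega\to0$, the depth $D_{e,u}(x)$ tends to $1/2-\langle z,b_e\rangle$, uniformly in $u$, $\lambda$ and $|z|\le1$. So we can fix $c_0\in(0,1/20)$, $\ell<c_0/10$ and $\omega$, independently of $\lambda$, such that
\begin{equation}\label{far}
D_{e,u}(x)\ge c_0\quad\text{if $x\in\Sigma$, or if $|z-b_{\tilde e}/2|\le c_0$ for some $\tilde e\ne e$.}
\end{equation}

\subsection{The similitudes}

The system $\Psi$ consists of five kinds of maps.

\begin{enumerate}
\item \textbf{Arc maps.} Let $P$ be a component of $(0,1)\setminus\Phi_e$. On $P$ the map $T$ is a translation, and $\sigma_e(S)=\lambda_e\sigma_e(TS)$ for $S\subset P$. Hence there is a similitude $f=f_{e,P}$ of ratio $\lambda_e$, whose orthogonal part is a rotation about the vertical axis, such that
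\begin{equation}\label{arc}
f(x_e(Tu))=x_e(u),\qquad D_{e,u}(f(x))=\lambda_eD_{e,Tu}(x)\qquad(u\in P).
\end{equation}

\item \textbf{Face maps.} Let $S_j$ be the middle third of the side of the arc $j'$ with normal $\nu_{j'}(\alpha)$. That side has length $\ell$. Divide the square $S_j\times[0,\ell/3]$ into $N^2$ equal squares. For each of their centres $a$ take the map $f(x)=a+r(x-a)$, where $r=N^{-2/\tau}$. Then
\begin{equation}\label{face}
D_{j',\alpha}(f(x))=rD_{j',\alpha}(x).
\end{equation}

\item \textbf{Links.} For each $j$ take
$$g_j(z,y)=\Big(\frac{b_j}2+r_1\frac{b_j}{b_{j'}}\Big(z-\frac{b_{j'}}2\Big),\ \frac14+r_1y\Big).$$
For $u$ near $\rho$ we have $\nu_j(u)=(b_j/b_{j'})\nu_{j'}(\iota u)$, and so
\begin{equation}\label{link}
D_{j,u}(g_j(x))=m_j(u)-r_1m_{j'}(\iota u)+r_1D_{j',\iota u}(x).
\end{equation}

\item \textbf{Pole maps.} For each $j$ take the two maps
$$\pi_j^\pm(z,y)=\Big(\pm\Big[\xi_j+r_2\frac{\xi_j}{\nu_j(u_0)}\big(z-z_j(u_0)\big)\Big],\ r_2y\Big).$$
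They satisfy
\begin{equation}\label{pole}
|\pi_j^\pm(x)|^2=1-2r_2D_{j,u_0}(x)+r_2^2|x-x_j(u_0)|^2 .
\end{equation}

\item \textbf{Filling maps.} Consider the square lattice of mesh $h$ in the plane $\{\operatorname{Im}z=0\}$. Let $n_h\sim\pi h^{-2}$ be the number of its points $a$ with $|a|\le1-h$. For each of them take the map $x\mapsto a+r_3x$, where $n_hr_3^s=1-W$. Here $W$ is the sum of the $s$-th powers of the ratios of the maps of the first four kinds.
\end{enumerate}

The parameters $\lambda,\ 1/N,\ r_1,\ r_2,\ h$ are taken sufficiently small, in this order. Since $N^2r^s=r^{s-\tau}$, the first four choices make $W$ as small as we wish. The similarity dimension of $\Psi$ is $s$. Note that $r=o(1/N)$ and $r_3=o(h)$, because $\tau<s<2$.

We group the sets $f(\B)$, $f\in\Psi$, into \emph{blocks}. The face maps with a given $j$ form one block, and the filling maps form one block. Every other map forms a block by itself. Different blocks are at distance at least some $c_2>0$ that depends only on $\ell$, the $b_e$ and the $\xi_j$. Indeed, two parts of one arc are separated by a side of length $\ell$, and $S_j$ is at distance at least $\ell/3$ from the points $z_{j'}(u)$. The links lie near height $1/4$, and the pole maps lie near the distinct points $(\pm\xi_j,0)$. None of these blocks is near the plane $\{\operatorname{Im}z=0\}$. Within each block the sets $f(\B)$ are disjoint.

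\begin{lemma}\label{ball}
The attractor $E$ of $\Psi$ is contained in $\B$. It satisfies the SSC, and $|E|=2$.
\end{lemma}

\begin{proof}
Let $\Omega_j=\{u_k:k\ge0\}$ and $\Omega_{j'}=(0,1)$. Suppose that $x\in\B$ satisfies $D_{e,u}(x)\ge0$ for all $e$ and all $u\in\Omega_e$. We estimate the depths of its images. We shall use that, for $w\in\R^3$,
\begin{equation}\label{tilt}
D_{e,v}(x'+w)\ge D_{e,v}(x')\ \Longrightarrow\ D_{e,u}(x'+w)\ge D_{e,u}(x')-|w|\,|\omega_e|\,|u-v| .
\end{equation}

Let $f=f_{e,P}$ and $u\notin P$, and let $\phi\in\Phi_e$ be the endpoint of $P$ nearest to $u$. For $v\in P\cap\Omega_e$, (\ref{arc}) allows us to apply (\ref{tilt}) with $x'=x_e(v)$ and $w=f(x)-x'$. Here $|w|\le2\lambda_e$. Keeping only the atom at $\phi$ in (\ref{depth}), we get
$$D_{e,u}(f(x))\ge\tfrac12\ell|\omega_e|\,|u-\phi|-2\lambda_e|\omega_e|\,|u-v| .$$
By Proposition~\ref{dyn}(i) we may let $v\to\phi$. For $\lambda\le\ell/8$ this gives
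\begin{equation}\label{wrong}
D_{e,u}(f_{e,P}(x))\ge\tfrac14\ell|\omega_e|\operatorname{dist}(u,\Phi_e)\qquad(u\notin P).
\end{equation}

Let $f$ be a face map of index $j$ with centre $a$. Then $D_{j',u}(a)\ge\frac16\ell|\omega_{j'}|\,|u-\alpha|$. Apply (\ref{tilt}) with $x'=a$, $v=\alpha$ and $|w|\le2r$. For $r\le\ell/12$ we obtain $D_{j',u}(f(x))\ge0$ for all $u$.

For the links we claim that, if $r_1$ is small,
\begin{equation}\label{margin}
D_{j,u_k}(g_j(x))\ge\tfrac12m_j(u_k)\qquad(k\ge0).
\end{equation}
For $u_k$ near $\rho$ this follows from (\ref{link}) and Proposition~\ref{dyn}(iii). For the other $u_k$, the left side is at least $m_j(u_k)-2r_1$, and $m_j(u_k)$ is bounded away from zero.

By Proposition~\ref{dyn}(i) and (ii), there is $c_1\in(0,c_0/4]$ such that the right sides of (\ref{margin}), and of (\ref{wrong}) with $e=j$ and $u=u_k$, are at least $4c_1\lambda_j^k$ for all $j,k$. This constant does not depend on $r_2$ or $h$. Let $K$ be the compact set of points $x\in\B$ such that
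$$
D_{j',u}(x)\ge0,\qquad D_{j,u_k}(x)\ge c_1\lambda_j^k\,|x-x_j(u_k)|^2
$$
for all $j$, all $u\in(0,1)$ and all $k\ge0$. The last inequality holds as soon as $D_{j,u_k}(x)\ge4c_1\lambda_j^k$. In particular $\Sigma\subset K$, by (\ref{far}).

We check that every map of $\Psi$ sends $K$ into $K$. The filling maps send $K$ into $\Sigma$. By (\ref{pole}), so do the pole maps if $r_2\le\min\{2c_1,1/20\}$.

Each remaining map $f$ sends $\B$ into $\B\cap\{|z-b_e/2|\le c_0\}$ for one index $e$. By (\ref{far}), only the conditions with that index need to be checked. They follow from (\ref{arc}) and the estimates above, except for the condition at $u_k$ when $f=f_{j,P}$ and $u_k\in P$. In that case (\ref{arc}) gives
$$
D_{j,u_k}(f(x))\ge c_1\lambda_j^{k+2}|x-x_j(u_{k+1})|^2=c_1\lambda_j^k|f(x)-x_j(u_k)|^2 .
$$

Hence $E\subset K\subset\B$, and the SSC follows. By (\ref{arc}), $x_j(u_0)$ lies in the image of $\B$ under arbitrarily long compositions of arc maps, so it belongs to $E$. Its images $(\pm\xi_j,0)$ under the pole maps are at distance $2$.
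\end{proof}

\section{The Hausdorff measure of the attractor}\label{measure}

By (\ref{basic}) and (\ref{dens}), we must show that $\mu(U)\le(|U|/2)^s$ for all compact $U\subset E$. We begin with the sets of almost full diameter.

\begin{lemma}\label{caps}
There is $\varepsilon_0>0$, independent of $h$, such that $\mu(U)\le1-\varepsilon$ whenever $U$ is compact, $|U|=2-\varepsilon$ and $0<\varepsilon\le\varepsilon_0$.
\end{lemma}

\begin{proof}
Since $k_{m+1}\le\zeta^Jk_m$ for large $m$, the numbers $\zeta^{j-1}k_m$ meet every interval $[X,\zeta X]$ with $X$ large. So for small $\varepsilon$ there are $j$ and a large $k=k_m$ with
$$\varepsilon^{1/(2-3\eta)}\le\lambda_j^k\le\varepsilon^{1/(2-2\eta)} .$$
Let $l=\kappa'(\iota u_k)$ and $\delta=\lambda_j^{k+pl}$. By Proposition~\ref{dyn}(iv),
$$\delta\ge\varepsilon^{(1+\eta)/(2-3\eta)}\ge\varepsilon .$$
Let $n\ge1$ be the least integer with $\delta r^n\le\varepsilon/4$.

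Let $F$ be the composition, from left to right, of the arc maps $f_{j,P}$ whose intervals contain $u_0,\dots,u_{k-1}$. Let $F'$ be the analogous composition of maps $f_{j',P}$ along the first $l$ points of the orbit of $\iota u_k$. Let $F''$ be any composition of $n$ face maps of index $j$. Since $T^l\iota u_k=\alpha$, the identities (\ref{arc}), (\ref{face}) and (\ref{link}) give, for $x\in E$,
\begin{align*}
D_{j,u_0}(Fg_jF'F''(x))&=\lambda_j^k\big[m_j(u_k)-r_1m_{j'}(\iota u_k)\big]+r_1\delta r^nD_{j',\alpha}(x)\\
&\le\lambda_j^{(2-\eta)k}+2\delta r^n\le\varepsilon^{(2-\eta)/(2-2\eta)}+\varepsilon/2\le\varepsilon .
\end{align*}
Thus the set $Y=\{x\in E:D_{j,u_0}(x)\le\varepsilon\}$ contains $N^{2n}$ disjoint cylinders of ratio $r_1\delta r^n$, and
$$
\mu(Y)\ge(r_1\delta)^sr^{n(s-\tau)}\ge c\,\delta^\tau\varepsilon^{s-\tau}\ge c\,\varepsilon^\beta ,
$$
with $c$ independent of $h$.

On $\pi_j^\pm(Y)$ we have $\pm\langle z,\xi_j\rangle\ge1-r_2\varepsilon$. These two sets are therefore more than $2-\varepsilon$ apart, and $U$ misses one of them. Each has measure at least $cr_2^s\varepsilon^\beta$. By (\ref{beta}), this exceeds $\varepsilon$ when $\varepsilon$ is small.
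\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $U\subset E$ be compact and meet at least two pieces, and write $|U|=2t$. For small $h$ any two pieces are at least $h/2$ apart, so $h/4\le t\le1$. We must show that $\mu(U)\le t^s$.

The pieces of the first four kinds that meet $U$ have total measure at most
\begin{equation}\label{skel}
\min\{W,\ C_1Wt^s\},
\end{equation}
where $C_1\ge1$ depends only on $\ell$ and $c_2$. This is clear if $|U|\ge c_2$. Otherwise $U$ lies in a single block, which we may assume to be a block of face maps. Then $|U|\ge\ell/(6N)$, so $U$ meets at most $CN^2t^2$ pieces. Their total measure is at most $CWt^2\le CWt^s$.

The function $(t^s-t^2)/(1-t^2)$ has a positive infimum on $[1/2,1)$, because it tends to $1-s/2$ as $t\to1$. We take $W$ so small that $C_1W$ is less than this infimum and less than $1-2^{s-2}$.

To each filling piece that meets $U$ attach the lattice square of side $h$ centred at the corresponding point $a$. The union of these squares has diameter at most $2t+2h$. By the planar isodiametric inequality there are at most $\pi(t+h)^2/h^2$ of them. So the filling pieces contribute at most
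\begin{equation}\label{fill}
(1-W)(1+o(1))(t+h)^2 .
\end{equation}
Here and below $o(1)$ refers to $h\to0$ and is uniform in $U$. We distinguish three cases.

\begin{enumerate}
\item If $h/4\le t\le1/2$, then $(t+h)^2\le t^s\big(2^{s-2}+O(h^{2-s})\big)$. By (\ref{skel}) and (\ref{fill}),
$$\mu(U)\le\big(C_1W+2^{s-2}+o(1)\big)t^s\le t^s .$$
\item If $1/2\le t\le1-\varepsilon_0/2$, the same estimates give
$$\mu(U)\le t^2+W(1-t^2)+o(1).$$
This is at most $t^s$ for small $h$, since $t^2+W(1-t^2)<t^s$ on this compact interval, which does not depend on $h$.
\item If $t=1-\varepsilon/2$ with $0\le\varepsilon\le\varepsilon_0$, Lemma~\ref{caps} gives $\mu(U)\le1-\varepsilon\le t^2\le t^s$.
\end{enumerate}
Therefore $\Hs(E)=2^s=|E|^s$.
\end{proof}

\begin{remark}
Since $E$ lies in a ball of the same diameter, its spherical Hausdorff measure is also $|E|^s$.
\end{remark}

\section{Cases of strict inequality}\label{limits}

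We now prove Theorem~\ref{sharp}. The notation of Sections~\ref{itm}--\ref{measure} is no longer in force. Suppose, for a contradiction, that $|E|=1$ and $\Hs(E)=1$, with $s>1$. Since $\Hs(E)>0$, the OSC holds by Schief's theorem \cite{Sc}. So $\mu(U)\le|U|^s$ for all $U$, by (\ref{dens}). Let
$$Z_\varepsilon=\{x\in E:\ |x-y|>1-\varepsilon\text{ for some }y\in E\}.$$
As $|E\setminus Z_\varepsilon|\le1-\varepsilon$, we have
\begin{equation}\label{need}
\mu(Z_\varepsilon)\ge1-(1-\varepsilon)^s\ge\varepsilon\qquad(0<\varepsilon<1).
\end{equation}
In each case we shall contradict (\ref{need}).

\subsection{Commuting orthogonal parts}

The next lemma is an application of Gusfield's doubling argument for parametric shortest paths \cite{Gu}; see also \cite{GR}.

\begin{lemma}\label{poly}
Suppose that the orthogonal parts commute. For small $\varepsilon$ there is a convex polytope $P$ with $\varepsilon^{-o(1)}$ vertices, all in $E$, such that every point of $E$ is within $\varepsilon$ of $P$.
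\end{lemma}

\begin{proof}
Assume that $0\in E$. Let $n\le C\log(1/\varepsilon)$ be a power of two such that the cylinders of generation $n$ have diameter at most $\varepsilon$. Let $P$ be the convex hull of the points $F(0)$, where $F$ is a composition of $n$ maps.

Call the multiset of maps in a composition its \emph{type}. There are at most $n^C$ types of length at most $n$, and a type $a$ determines the linear part $L_a$ of the composition. Let $h_a(\xi)$ be the maximum of $\langle F(0),\xi\rangle$ over the compositions $F$ of type $a$. Let $\mathcal F_l$ be the family of functions $h_a(L_b^{T}\xi)$, where $a$ has length $l$ and $b$ has length at most $n-l$. If $a$ has length $2l$, then
$$h_a(\xi)=\max\big\{h_{a'}(\xi)+h_{a''}(L_{a'}^T\xi)\big\},$$
the maximum being over the splittings of $a$ into two types of length $l$.

The members of $\mathcal F_1$ are linear. On a convex cone where all members of $\mathcal F_l$ are linear, each member of $\mathcal F_{2l}$ is a maximum of at most $n^C$ linear functions. The hyperplanes where two of these functions agree cut the cone into at most $n^{C}$ cones, with $C$ depending also on $d$. On each of them all members of $\mathcal F_{2l}$ are linear.

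We perform $\log_2n$ such steps, and one more to maximize over the types of length $n$. This gives at most $\exp(C\log^2n)=\varepsilon^{-o(1)}$ cones on which the support function of $P$ is linear. Their number bounds the number of vertices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}(a)]
Passing to the affine hull, we may assume that $E$ lies in no hyperplane. Under this assumption and the OSC, there is $\gamma>0$ such that
\begin{equation}\label{decay}
\mu\{x:\ |x-v|\le\delta,\ \operatorname{dist}(x,\Pi)\le\varepsilon\}\le C\delta^s(\varepsilon/\delta)^\gamma
\end{equation}
for all $v\in E$, all hyperplanes $\Pi$ and all $0<\varepsilon\le\delta\le1$ (see \cite[Theorem 2.3]{KLW}).

Take $P$ as in Lemma~\ref{poly}. For small $\varepsilon$ it has non-empty interior and $\varepsilon^{-o(1)}$ facets. Let $x,y\in E$ with $|x-y|>1-\varepsilon$, and let $x'\in P$ be within $\varepsilon$ of $x$. Write $x'=\sum p_lv_l$ as a convex combination of vertices. Then
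$$\sum p_l|v_l-x'|^2=\sum p_l|v_l-y|^2-|x'-y|^2\le4\varepsilon ,$$
so $x$ is within $3\sqrt\varepsilon$ of a vertex. Since $P$ lies in the unit ball about $y$, the point $x$ is also within $3\varepsilon$ of a facet. Summing (\ref{decay}) over vertices and facets gives
$$\mu(Z_\varepsilon)\le\varepsilon^{(s+\gamma)/2-o(1)} .$$
For $s\ge2$ this contradicts (\ref{need}).
\end{proof}

\subsection{Strongly separated planar sets}

Let $E\subset\mathbb C$ satisfy the SSC. Let $P$ be its convex hull and $X\subset E$ the set of extreme points of $P$. For each $\theta$ choose $x(\theta)\in X$ on the supporting line with outer normal $e^{i\theta}$. Put
$$v(\theta)=x(\theta)-x(\theta+\pi),\qquad w(\theta)=\langle v(\theta),e^{i\theta}\rangle .$$
The width $w$ is $1$-Lipschitz and at most $1$. We first describe the sides of $P$, in the spirit of Tetenov and Davydkin \cite{TD}, who proved that $X$ has dimension zero when the OSC holds with a convex open set.

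Let $\Theta_k$ be the set of angles whose supporting line meets two cylinders of generation $k$. By the SSC, the lines corresponding to $\Theta_1$ contain sides of length at least $c$. So $\Theta_1$ is finite modulo $2\pi$. For $\theta\in\Theta_k$, take the smallest cylinder $F(E)$ that contains all points of $E$ on the supporting line. Then $F^{-1}$ turns $\theta$ into an element of $\Theta_1$. It follows that there are reals $g_1,\dots,g_m$ such that the sets
$$G(N)=\Big\{\sum_{l=1}^m a_lg_l:\ a_l\in\mathbb Z,\ |a_l|\le N\Big\}$$
have this property: $G(Ck)$ contains the points of $(\Theta_k+\pi\mathbb Z)\cap[0,2\pi]$ and their differences.

On each interval free of $\Theta_k$, the supporting lines touch one fixed cylinder of generation $k$. Hence $X$ meets at most $Ck^m$ such cylinders. By the SSC, a subset of $X$ of diameter at most $\rho$ lies in a cylinder $F(E)$ of diameter at most $C\rho$, and $F^{-1}$ maps this subset into $X$. Thus, for $\rho'\le\rho$,
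\begin{equation}\label{cover}
\begin{gathered}
\text{a subset of $X$ of diameter at most $\rho$ can be covered by}\\
C\big(1+\log(\rho/\rho')\big)^m\text{ sets of diameter at most $\rho'$.}
\end{gathered}
\end{equation}

By Cramer's rule, any $m+1$ elements of $G(N)$ satisfy a non-trivial integer relation with coefficients at most $m!N^m$ in absolute value. Put $B(N)=m\,m!N^m$. Looking at the first non-zero coefficient, we see that
\begin{equation}\label{chain}
\begin{gathered}
\text{there are no positive $y_0,\dots,y_m\in G(N)$}\\
\text{with $y_l>B(N)\,y_{l+1}$ for all $l<m$.}
\end{gathered}
\end{equation}

\begin{lemma}\label{few}
There is $C_2$ such that, for small $\delta$, the set $A(\delta)=\{\theta\in[0,2\pi]:w(\theta)\ge1-\delta^2\}$ can be covered by $(\log\log(1/\delta))^{C_2}$ intervals of length $\delta$.
\end{lemma}

\begin{proof}
Let $\mathcal N(\rho)$ be the least number of intervals of length $\rho$ that cover $A=A(\delta)$. Note that $|v(\theta)-e^{i\theta}|\le2\delta$ on $A$. Let $\delta\le\rho'\le\rho\le1$, and let $I\subset[0,2\pi]$ be an interval of length $\rho$.

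For $\theta<\theta'$ in $A\cap I$, both vectors $x(\theta')-x(\theta)$ and $x(\theta+\pi)-x(\theta'+\pi)$ lie in the acute cone
$$\{a:\langle a,e^{i\theta}\rangle\le0\le\langle a,e^{i\theta'}\rangle\}.$$
Their sum $v(\theta')-v(\theta)$ has length at most $5\rho$, so each of them does too. Applying (\ref{cover}) to the points $x(\theta)$ and to the points $x(\theta+\pi)$, we obtain
\begin{equation}\label{short}
\mathcal N(\rho')\le C\big(1+\log(\rho/\rho')\big)^{2m}\mathcal N(\rho).
\end{equation}

Choose $k\le C\log(1/\delta)$ such that the cylinders of generation $k$ have diameter at most $\delta$. Put $G=G(Ck)$ and $B=B(Ck)$. If $G$ misses $(\rho',\rho]$, the points of $\Theta_k+\pi\mathbb Z$ in $I$ lie in a subinterval of length $\rho'$. On each remaining part of $I$ the function $v$ varies by at most $2\delta$, so that part meets $A$ in a set of diameter at most $C\delta$. Hence
\begin{equation}\label{long}
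\mathcal N(\rho')\le C\mathcal N(\rho)\qquad\text{if }G\cap(\rho',\rho]=\emptyset .
\end{equation}

Starting from $\rho_0=1$, let $\rho_l'$ be the largest element of $G\cup\{\delta\}$ not exceeding $\rho_l$, and let $\rho_{l+1}=\max\{\delta,\rho'_l/(2B)\}$. By (\ref{chain}), $\rho'_m=\delta$. Using (\ref{long}) and (\ref{short}) alternately gives $\mathcal N(\delta)\le C(\log B)^{2m^2}$. Finally, $\log B\le C\log\log(1/\delta)$.
\end{proof}

\begin{lemma}\label{good}
Let $\eta\in(0,1)$. There are arbitrarily small $\varepsilon$ such that every side of $P$ of length at least $\varepsilon$ has a normal angle $\phi$ with $1-w(\phi)>2\varepsilon^\eta$.
\end{lemma}

\begin{proof}
A side of length at least $\varepsilon$ satisfies $w(\phi)^2+\varepsilon^2/4\le1$, since both of its endpoints are within distance $1$ of $x(\phi+\pi)$. So, if the lemma fails, for every small $\varepsilon$ there is such a side with
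\begin{equation}\label{bad}
\varepsilon^2/8\le1-w(\phi)\le2\varepsilon^\eta .
\end{equation}

Fix $K>\max\{C_2,1\}$ and a large $n_0$, and define $\log n_{l+1}=(\log n_l)^K$. Let $G=G(Cn_{2m+1})$, with $C$ a large constant. Then $B(Cn_{2m+1})<e^{n_0}$ and $n_{l+1}-n_l\ge n_0$. By (\ref{chain}), $G$ misses one of the intervals $[e^{-n_{2l+1}},e^{-n_{2l}}]$ with $0\le l\le m$. Call it $[e^{-n'},e^{-n}]$.

Consider the numbers $\varepsilon_j=\exp(-(3/\eta)^jn)$, $j\ge1$, that satisfy $\varepsilon_j^3\ge e^{-n'}$. There are at least $c(\log n)^K$ of them. Let $\phi_j\in[0,2\pi]$ be the corresponding angles in (\ref{bad}). They belong to $A(e^{-n})$. They also lie in $\Theta_k$ for some $k\le Cn'$, so their differences belong to $G$. For $j<l$,
$$|\phi_j-\phi_l|\ge w(\phi_l)-w(\phi_j)\ge\varepsilon_j^2/8-2\varepsilon_j^3\ge e^{-n'},$$
and hence $|\phi_j-\phi_l|>e^{-n}$. This contradicts Lemma~\ref{few} with $\delta=e^{-n}$.
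\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}(b)]
Choose $\eta>0$ with $(1-\eta)s>1$ and a small $\varepsilon$ as in Lemma~\ref{good}. Put $\rho=\varepsilon^\eta$. Let $x,y\in E$ with $|x-y|>1-\varepsilon$, and let $\theta$ be the argument of $x-y$. Then $w(\theta)>1-\varepsilon$ and
$$0\le\langle x(\theta)-x,e^{i\theta}\rangle\le\varepsilon .$$

Let $\Gamma$ be the arc of $\partial P$ formed by the points with a normal angle in $[\theta-\rho,\theta+\rho]$. On this interval $1-w\le2\varepsilon^\eta$, so all sides in $\Gamma$ are shorter than $\varepsilon$. Thus $\Gamma$ is a connected subset of the $\varepsilon$-neighbourhood of $X$. By (\ref{cover}),
$$|\Gamma|\le C\varepsilon\log^m(1/\varepsilon)\le\varepsilon^{1-\eta}.$$
Moreover,
$$\langle x-x(\theta),e^{i(\theta\pm\rho)}\rangle\le\langle x(\theta\pm\rho)-x(\theta),e^{i(\theta\pm\rho)}\rangle\le|\Gamma|\sin\rho .$$
Hence $|\langle x-x(\theta),ie^{i\theta}\rangle|\le|\Gamma|+\varepsilon/\sin\rho$, and so $|x-x(\theta)|\le4\varepsilon^{1-\eta}$.

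Therefore $Z_\varepsilon$ lies within $4\varepsilon^{1-\eta}$ of $X$. Using (\ref{cover}) once more,
$$\mu(Z_\varepsilon)\le C\log^m(1/\varepsilon)\,\varepsilon^{(1-\eta)s}<\varepsilon ,$$
which contradicts (\ref{need}).
\end{proof}

Two cases are not decided by Theorems~\ref{main} and \ref{sharp}: planar sets with $1<s<2$ whose pieces touch, and systems with $s\ge2$ whose orthogonal parts do not commute. We expect the following.

\begin{conjecture}
Theorem~\ref{sharp} remains true without the commutativity assumption in (a) and without the SSC in (b).
\end{conjecture}

\end{document}
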